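\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A counting proof of the third eigenvalue bound]{A counting proof of the sharp bound on the third eigenvalue of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tang showed that a real symmetric $n\times n$ matrix $A$ with nonnegative diagonal and all other entries in $[0,1]$ satisfies
$$
\lambda_{n-1}(A)+\lambda_n(A)\ge -\frac{2n}{3},
$$
and deduced the sharp bound
$$
\lambda_3(G)\le \frac n3-1
$$
for graphs $G$ of order $n\ge3$. We give a short proof of both results. It rests on the inequality $n^4-4n\tr S^3+3\tr S^4\ge0$ for symmetric $\pm1$ matrices $S$, which comes from expanding a product of three nonnegative factors.
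\end{abstract}

\maketitle

\section{Introduction}

We list the eigenvalues of a real symmetric $n\times n$ matrix $M$ as
\[
\lambda_1(M)\ge\cdots\ge\lambda_n(M).
\]
For a finite simple graph $G$ with adjacency matrix $A(G)$, we abbreviate $\lambda_k(A(G))$ to $\lambda_k(G)$. The identity and all-ones matrices are written $I$ and $J$.

The question of whether $\lambda_k(G)\le n/k$ for graphs of order $n$ goes back to Powers~\cite{Powers}. The answer is yes for $k=2$, by work of Hong~\cite{Hong}, and no for $k\ge4$, by examples of Nikiforov~\cite{Nikiforov} and Linz~\cite{Linz}. Nikiforov~\cite[Question~2.11]{Nikiforov} asked about $k=3$. Leonida and Li~\cite[Conjecture~4.2]{LL} approached that case through the conjecture that $\lambda_{n-1}(A)\ge-n/3$ whenever $A$ is symmetric with entries in $[0,1]$. Tang settled both questions with the following two theorems.

\begin{theorem}[Tang~\cite{Tang}]\label{thm:weighted}
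Suppose that $n\ge2$ and that the real symmetric $n\times n$ matrix $A=(a_{ij})$ has $a_{ij}\in[0,1]$ for $i\ne j$ and $a_{ii}\ge0$ for all $i$. Then
\[
\lambda_{n-1}(A)+\lambda_n(A)\ge-\frac{2n}{3},
\]
and hence $\lambda_{n-1}(A)\ge-n/3$.
\end{theorem}

\begin{theorem}[Tang~\cite{Tang}]\label{thm:main}
If a graph $G$ has order $n\ge3$, then
\[
\lambda_3(G)\le\frac n3-1.
\]
\end{theorem}

\begin{remark}
For $3\mid n$, the adjacency matrix of $K_{n/3,n/3,n/3}$ attains equality in Theorem~\ref{thm:weighted}, and the complement of this graph attains equality in Theorem~\ref{thm:main}.
\end{remark}

The work in Tang's proof lies in the estimate $\sum_{i,j}|q_{ij}|\le4n/3$ for an orthogonal projection $(q_{ij})$ of rank two. It is obtained by writing the projection in polar coordinates, majorising $|\cos x|$ by a suitable trigonometric polynomial, and bounding the resulting exponential sums. Sivashankar~\cite{Sivashankar} extended this method to all ranks. Wakhare~\cite{Wakhare} recognised the estimate as Gr\"unbaum's conjecture on projection constants; see also~\cite{STW}. That conjecture had been proved by Chalmers and Lewicki~\cite{CL}, by Basso~\cite{Basso}, and by Der\k{e}gowska and Lewandowska~\cite{DL}. The last of these proofs is short and, following Bukh and Cox~\cite{BC}, applies a rank--trace inequality to a matrix built from the tensor squares of a tight frame. More recently, Paulin~\cite{Paulin} obtained a quadratic refinement by using Lagrange multipliers to reduce to configurations of at most five points in the plane.

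The proof given here needs no majorant, no frame and no plane geometry. It compares the traces of $S^2$, $S^3$ and $S^4$ for an arbitrary symmetric $\pm1$ matrix $S$. Beyond the spectral theorem, the only result we quote is Ky Fan's inequality~\cite[Corollary~4.3.39]{HJ}: if $M$ is real symmetric and $u,v$ are orthonormal, then
\begin{equation}\label{eq:kyfan}
u^TMu+v^TMv\le\lambda_1(M)+\lambda_2(M).
\end{equation}

The passage to $\pm1$ matrices is standard in the study of projection constants~\cite{CL,Basso}, and the statement of Lemma~\ref{lem:sum} below is a known form of Gr\"unbaum's bound. Our contribution is its derivation from the count in Lemma~\ref{lem:count}. The nearest earlier argument is Basso's, with which we compare it in Remark~\ref{rem:twograph}. Unlike the methods of~\cite{DL,Sivashankar,STW}, ours is given only for rank two.

Section~\ref{sec:weighted} contains the two lemmas and the proof of Theorem~\ref{thm:weighted}. Theorem~\ref{thm:main} is derived in Section~\ref{sec:graph}.

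\section{A trace bound for sign matrices}\label{sec:weighted}

By a \emph{sign matrix} we mean a symmetric matrix all of whose entries, including those on the diagonal, are $\pm1$. We first compare its closed walks of lengths three and four.

\begin{lemma}\label{lem:count}
Every sign matrix $S=(s_{ij})$ of order $n$ satisfies
\[
n^4-4n\tr S^3+3\tr S^4\ge0.
\]
\end{lemma}

\begin{proof}
Given indices $i,j,k,l$, not necessarily distinct, put
\[
p=s_{ij}s_{jk}s_{ki},\qquad q=s_{ik}s_{kl}s_{li},\qquad r=s_{il}s_{lj}s_{ji}.
\]
These three numbers are $\pm1$, so
\[
0\le(1-p)(1-q)(1-r)=1-(p+q+r+pqr)+(pq+qr+rp).
\]
As $S$ is symmetric and its entries square to $1$,
\[
pqr=s_{jk}s_{kl}s_{lj},\qquad pq=s_{ij}s_{jk}s_{kl}s_{li},
\]
and $qr$ and $rp$ arise from $pq$ by permuting $j,k,l$ cyclically. Now sum over all $n^4$ quadruples $(i,j,k,l)$. Each of $p,q,r,pqr$ sums to $n\tr S^3$, and each of $pq,qr,rp$ sums to $\tr S^4$.
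\end{proof}

\begin{lemma}\label{lem:sum}
Every sign matrix $S$ of order $n\ge2$ satisfies
\[
\lambda_1(S)+\lambda_2(S)\le\frac{4n}{3}.
\]
\end{lemma}

\begin{proof}
Put $x_i=\lambda_i(S)/n$. Since $\tr S^2=n^2$, we have $\sum_i x_i^2=1$, and Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:moment}
\sum_i x_i^2(2-3x_i)^2=4+3\sum_i(3x_i^4-4x_i^3)\ge1.
\end{equation}
If $|x_i|>1/3$ for some $i\ge3$, then $(x_1+x_2)^2\le2(x_1^2+x_2^2)<16/9$, and we are done. Otherwise $(2-3x_i)^2\le9$ for all $i\ge3$. Inserting this and $x_1^2,x_2^2\le1$ into \eqref{eq:moment}, we find
\[
1\le(2-3x_1)^2+(2-3x_2)^2+9\sum_{i\ge3}x_i^2=17-12(x_1+x_2).
\]
Thus $x_1+x_2\le4/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Take orthonormal eigenvectors $u,v$ of $A$ for $\lambda_{n-1}(A)$ and $\lambda_n(A)$, and put $q_{ij}=u_iu_j+v_iv_j$. Define a sign matrix $S$ by $s_{ij}=1$ if $q_{ij}\ge0$ and $s_{ij}=-1$ otherwise. Then
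\[
(1-2a_{ij})q_{ij}\le|q_{ij}|=s_{ij}q_{ij}.
\]
For $i\ne j$ this holds because $|1-2a_{ij}|\le1$, and for $i=j$ because $a_{ii},q_{ii}\ge0$. Summing over all $i,j$ gives
\[
\Bigl(\sum_iu_i\Bigr)^2+\Bigl(\sum_iv_i\Bigr)^2-2\bigl(\lambda_{n-1}(A)+\lambda_n(A)\bigr)\le u^TSu+v^TSv.
\]
The right side is at most $4n/3$ by \eqref{eq:kyfan} and Lemma~\ref{lem:sum}. Discarding the two squares proves the first assertion. The second follows from $\lambda_{n-1}(A)\ge\lambda_n(A)$.
\end{proof}

\section{Derivation of the bound for graphs}\label{sec:graph}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the sign matrix $S=2(A(G)+I)-J$. The span of orthonormal eigenvectors of $A(G)$ for $\lambda_1(G),\lambda_2(G),\lambda_3(G)$ meets the hyperplane $\ker J$ in dimension at least two. Choose orthonormal vectors $u,v$ in this intersection. Both $u^TSu$ and $v^TSv$ are at least $2(\lambda_3(G)+1)$, so \eqref{eq:kyfan} and Lemma~\ref{lem:sum} give
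\[
4\bigl(\lambda_3(G)+1\bigr)\le u^TSu+v^TSv\le\frac{4n}{3}.\qedhere
\]
\end{proof}

We close with two remarks, neither of which is needed for the proofs above.

\begin{remark}\label{rem:twograph}
Suppose that $S$ has unit diagonal, and call a triple $\{i,j,k\}$ \emph{odd} if $s_{ij}s_{jk}s_{ki}=-1$. The formula for $pqr$ in Lemma~\ref{lem:count} is the classical fact that the odd triples form a two-graph~\cite{Seidel}. The quantity $n^4-4n\tr S^3+3\tr S^4$ is $8\cdot4!$ times the number of four-element sets all of whose triples are odd. Basso's proof~\cite{Basso} relies on the classification of the two-graphs that have no such set. We use only that the number of these sets is nonnegative.
\end{remark}

\begin{remark}
Inequality \eqref{eq:moment} also yields the sign-matrix case of Paulin's sharp refinement~\cite[Theorem~2.2]{Paulin}. In the notation of Lemma~\ref{lem:sum}, with $a=x_1$ and $b=x_2$, it states that
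\[
a^2+ab+b^2\le a+b\qquad\text{whenever } b\ge0.
\]
To see this, put $c=a+b-1$ and
\[
\delta=a^2+b^2+c^2-1=2(a^2+ab+b^2-a-b),
\]
and suppose that $\delta>0$. Then $(a+b)^2>a+b$, so $c>0$. Also $\sum_{i\ge3}x_i^2=c^2-\delta$, so $\delta\le c^2$ and $|x_i|\le c$ for $i\ge3$. By Newton's identities, the third and fourth power sums of $a,b,-c$ are $1+\frac32\delta-3abc$ and $1+2\delta+\frac12\delta^2-4abc$. Hence \eqref{eq:moment} gives
\begin{align*}
1&\le a^2(2-3a)^2+b^2(2-3b)^2+(c^2-\delta)(2+3c)^2\\
&=1+\delta\Bigl(\frac92\delta-9c^2-12c\Bigr)<1,
\end{align*}
a contradiction.
\end{remark}

\end{document}
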